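# Exact spectral asymptotics on the Sierpiński gasket from equality in Dirichlet–Neumann bracketing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strichartz proved that the Weyl formula on the Sierpiński gasket is eventually exact along almost every sequence $5^mt$. We give a short proof that computes no eigenvalue or multiplicity of the Laplacian. The Neumann and Dirichlet counting functions differ by $0$, $1$, $2$ or $3$. When the difference is $0$ or $3$, bracketing forces exact scaling from then on. A $3\times3$ matrix computation shows that this eventually happens for almost every $t$. The same proof applies to the gaskets of every higher dimension.

## 1. The theorem and its background

Let $N_N(t)$ and $N_D(t)$ count, with multiplicity, the Neumann and Dirichlet eigenvalues $\le t$ of the standard Laplacian on the Sierpiński gasket $K$. Put
$$\widetilde N=N_N+N_D,\qquad d=N_N-N_D,\qquad \alpha=\frac{\log3}{\log5}.$$
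Splitting functions into even and odd parts shows that $\widetilde N$ is the counting function of the double of $K$, formed by gluing two copies at their corners.

Fukushima and Shima [FS] determined the spectrum. Their work and that of Kigami and Lapidus [KL] gives $N_D(t)\sim N_N(t)\sim G(t)t^\alpha$, where $G(5t)=G(t)$. Kigami [K1] showed that the remainder is bounded. Strichartz [S1] then proved the following.

**Theorem.** *There is an open set $A\subset(0,\infty)$, with $5A=A$ and with complement of Lebesgue measure zero, on which $G$ is continuous. There is also a bounded function $G_1$ with $G_1(5t)=G_1(t)$ such that, for each $t\in A$ and all integers $m\ge m_0(t)$,*
$$
\begin{aligned}
\widetilde N(5^mt)&=2G(5^mt)(5^mt)^\alpha=2G(t)t^\alpha3^m,\\
N_N(5^mt)&=G(t)t^\alpha3^m+G_1(t),\\
N_D(5^mt)&=G(t)t^\alpha3^m-G_1(t).
\end{aligned}
$$

The only earlier proof I know is the one in [S1]. It starts from the complete description of both spectra, arranged in increasing order in cycles of ten eigenvalues with their multiplicities. It adds up multiplicities in an induction with two parity cases, and then matches certain spectral gaps with the gaps of a Julia set. Strichartz remarks there that a more conceptual proof would be desirable. Kajino [Ka] later proved expansions with exponentially small remainder on many fractals, but these concern the heat trace.

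**What is new.** The contribution is the proof. Its key observation, Lemma 1, is that exact scaling is the equality case of Dirichlet–Neumann bracketing. This removes the classification of eigenfunctions, the ordering of the eigenvalues, the table of multiplicities, the induction over that table, and the identification of the gaps. None of the results quoted above is assumed, not even the existence of $G$. Section 4 extends the theorem to higher-dimensional gaskets, a case of a generalization suggested in [S1].

**Credit for the tools.** The bracketing inequalities (2) are those of [KL]. Expressing $N_N-N_D$ through the Dirichlet-to-Neumann map is Friedlander's idea [F]. The computation in Lemma 2 is a form of the decimation of [RT, FS], written as a Schur complement as in [MT, Sa]. The null set in Lemma 3 is the Julia set used in [S1], in the coordinate $s=2-z/2$. We prove each of these in the form needed.

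## 2. Standard facts

Let $p_1,p_2,p_3$ be the corners of $K$ and let $F_i(p)=(p+p_i)/2$. The three cells $F_i(K)$ meet only at the three midpoints of the sides. Let $\mathcal E$ be the standard energy, with domain $\mathcal F\subset C(K)$, and let $\mathcal F_0\subset\mathcal F$ consist of the functions vanishing at the corners. Norms and inner products of functions are those of $L^2(\mu)$, where $\mu$ is the standard self-similar probability measure.

We use only these basic properties of the construction; see [K2, Chapter 3] or [S2].

**(a)** On each of $\mathcal F$ and $\mathcal F_0$, the form $\mathcal E$ is densely defined, closed and nonnegative. The associated operators, the Neumann and Dirichlet Laplacians, have compact resolvent. The Dirichlet Laplacian $L$ is invertible. Both $\mathcal E$ and $\mu$ are invariant under the symmetries of the triangle.

**(b)** For each $x\in\mathbb R^3$ there is a unique $h_x\in\mathcal F$ with corner values $x$ such that $\mathcal E(h_x,v)=0$ for all $v\in\mathcal F_0$. Its energy is $\sum_{i<j}(x_i-x_j)^2$.

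**(c)** A continuous function $u$ lies in $\mathcal F$ if and only if every $u\circ F_i$ does. In that case $\mathcal E(u)=\frac53\sum_i\mathcal E(u\circ F_i)$ and $\|u\|^2=\frac13\sum_i\|u\circ F_i\|^2$.

Put $Q_t(u)=\mathcal E(u)-t\|u\|^2$. By (c),
$$Q_{5t}(u)=\tfrac53\sum_iQ_t(u\circ F_i).\tag{1}$$

By the *index* of a quadratic form we mean the largest dimension of a subspace on which it is $\le0$. By the min–max principle, $Q_t$ has index $N_N(t)$ on $\mathcal F$ and index $N_D(t)$ on $\mathcal F_0$.

We use two facts of linear algebra. Imposing $k$ linear conditions lowers the index by an amount between $0$ and $k$. The index is additive over direct sums that are orthogonal for the form, as one sees by diagonalizing on finite-dimensional subspaces of the summands.

## 3. The proof

### Step 1. Equality in bracketing

Identifying $u$ with $(u\circ F_1,u\circ F_2,u\circ F_3)$ gives inclusions
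$$\mathcal F_0^{\,3}\subset\mathcal F_0\subset\mathcal F\subset\mathcal F^3 .$$
From right to left, each inclusion imposes three linear conditions: matching at the midpoints, vanishing at the corners, and vanishing at the midpoints. Taking the index of $\sum_iQ_t(u_i)$ on these four spaces and using (1), we get
$$3N_D(t)\le N_D(5t)\le N_N(5t)\le3N_N(t),\tag{2}$$
and **each of the three increments in (2) is at most $3$.** In particular, $d$ takes its values in $\{0,1,2,3\}$.

**Lemma 1.** *If $d(t)\in\{0,3\}$, then $d(5t)=d(t)$ and $\widetilde N(5t)=3\widetilde N(t)$.*

*Proof.* The three increments in (2) lie in $[0,3]$ and have sum $3d(t)$, which is $0$ or $9$. So each of them equals $d(t)$. The middle increment is $d(5t)$. Equality of the two outer increments says that $\widetilde N(5t)=3\widetilde N(t)$. ∎

The inequalities (2) also construct $G$. The sequence $3^{-m}N_D(5^mt)$ is nondecreasing, the sequence $3^{-m}N_N(5^mt)$ is nonincreasing, and they differ by at most $3^{1-m}$. Write their common limit as $G(t)t^\alpha$, so that
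$$2G(t)t^\alpha=\lim_{m\to\infty}3^{-m}\widetilde N(5^mt).\tag{3}$$
Since $5^\alpha=3$, we have $G(5t)=G(t)$. Also $N_D(t)\le G(t)t^\alpha\le N_N(t)\le N_D(t)+3$, so $G$ is the periodic function of Section 1.

### Step 2. The boundary matrix

Let $t$ be a real number that is not a Dirichlet eigenvalue. For $x\in\mathbb R^3$ put
$$u_x=h_x+t(L-t)^{-1}h_x .$$
This function has corner values $x$, and for every $v\in\mathcal F_0$,
$$Q_t(u_x,v)=-t\langle h_x,v\rangle+t\langle h_x,v\rangle=0.$$
Hence we have a $Q_t$-orthogonal decomposition
$$\mathcal F=\mathcal F_0\oplus\{u_x:x\in\mathbb R^3\}.\tag{4}$$
Define a symmetric $3\times3$ matrix $T(t)$ by
$$x\cdot T(t)x=Q_t(u_x)=Q_t(u_x,h_x)=\mathcal E(h_x)-t\|h_x\|^2-t^2\langle(L-t)^{-1}h_x,h_x\rangle .$$
The last expression shows that $T$ extends meromorphically to $\mathbb C$.

Let $B$ be the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. Its eigenvalues are $2,-1,-1$. By symmetry, $T(t)=a(t)I-c(t)B$ for scalar functions $a$ and $c$. By (b), $a(0)=2$ and $c(0)=1$. Thus $s=a/c$ is meromorphic, and $s(0)=2$.

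By (4), $d(t)$ is the index of $T(t)$, whose eigenvalues are $a-2c$, $a+c$, $a+c$. If $d(t)\in\{1,2\}$, then exactly one of the two numbers $a-2c$ and $a+c$ is positive. This forces $c\ne0$ and $(s-2)(s+1)\le0$. So, away from the Dirichlet eigenvalues,
$$d(t)\in\{1,2\}\quad\Longrightarrow\quad s(t)\in[-1,2].\tag{5}$$

**Lemma 2.** *The function $s$ is nonconstant, and $s(5t)=f(s(t))$, where $f(r)=2r^2-3r$.*

*Proof.* By the identity theorem, it suffices to consider $t<0$ so close to $0$ that $c(t),c(5t)>0$. Write $c=c(t)$ and $s=s(t)$. The form $Q_t$ is positive definite, and hence so is $T(t)=c(sI-B)$. Therefore $s(t)>2=s(0)$, which proves the first claim.

By (4) and positivity, $x\cdot T(t)x$ is the minimum of $Q_t$ over functions with corner values $x$. The same holds at $5t$, and we compute that minimum in two stages.

First prescribe also the value $y_i$ at the midpoint opposite $p_i$, for each $i$. The $i$th cell then has corner values $x_i,y_j,y_k$, where $\{i,j,k\}=\{1,2,3\}$. By (c) and (1), we may minimize on each cell separately. The result is $\frac53c$ times
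$$\sum_i\Big[s(x_i^2+y_j^2+y_k^2)-2(x_iy_j+x_iy_k+y_jy_k)\Big]
=s|x|^2-2\,y\cdot Bx+y\cdot(2sI-B)y .$$

Next minimize over $y$. Since $2sI-B$ is positive definite, the minimum is at $y=(2sI-B)^{-1}Bx$. Thus
$$T(5t)=\tfrac53c\,\big(sI-B^2(2sI-B)^{-1}\big).$$
Evaluate both sides on the eigenspaces of $B$ for $2$ and for $-1$, and take the ratio:
$$\frac{s(5t)-2}{s(5t)+1}
=\frac{s-\frac4{2s-2}}{s-\frac1{2s+1}}
=\frac{(s-2)(2s+1)}{(s-1)(2s-1)}
=\frac{f(s)-2}{f(s)+1}.$$
Hence $s(5t)=f(s)$. ∎

### Step 3. Almost every orbit leaves $[-1,2]$

Write $f^m$ for the $m$th iterate of $f$, and $|E|$ for the Lebesgue measure of a set $E$.

**Lemma 3.** *The set $J=\{r\in\mathbb R: f^m(r)\in[-1,2]\text{ for all }m\ge0\}$ has measure zero.*

*Proof.* The set $J$ is compact and $f(J)\subset J$. Since $f(r)>2$ for $r<-\frac12$, we have $J\subset[-\frac12,2]$. Hence $(f')^2=8f+9\ge5$ on $J$. As $f$ is injective on each side of its critical point, a change of variables gives
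$$\sqrt5\,|J|\le\int_J|f'|\le2|f(J)|\le2|J| .$$
Therefore $|J|=0$. ∎

### Step 4. Conclusion

Let $\Sigma$ be the union of the Dirichlet and Neumann spectra, a closed discrete set. Define
$$U=\{t>0:\ t\notin\Sigma,\ d(t)\in\{0,3\}\},\qquad A=\bigcup_{k\in\mathbb Z}5^{-k}U .$$
Both counting functions are locally constant off $\Sigma$, so $U$ and $A$ are open. Clearly $5A=A$.

*The formulas.* Let $t\in5^{-k}U$. Applying Lemma 1 repeatedly shows that $3^{-m}\widetilde N(5^mt)$ and $d(5^mt)$ are independent of $m$ for $m\ge k$. We may therefore define $G_1(t)=\frac12\lim_{m\to\infty}d(5^mt)$ on $A$, and we put $G_1=0$ off $A$. Then $G_1(5t)=G_1(t)$, and $G_1$ takes values in $\{0,\frac32\}$. Using (3), for all $m\ge k$ we get
$$N_N(5^mt)+N_D(5^mt)=2G(t)t^\alpha3^m,\qquad N_N(5^mt)-N_D(5^mt)=2G_1(t).$$
These give all three formulas, with $m_0(t)=\max(k,0)$.

*Continuity.* Taking $m=k$ shows that $G(t)t^\alpha$ is locally constant on the open set $5^{-k}U$. So $G$ is continuous on $A$.

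*Full measure.* Suppose that $t>0$ lies neither in $A$ nor in the countable set $\bigcup_{m\ge0}5^{-m}\Sigma$. Then $d(5^mt)\in\{1,2\}$ for all $m\ge0$. By (5) and Lemma 2,
$$f^m(s(t))=s(5^mt)\in[-1,2]\qquad\text{for all }m\ge0,$$
so $s(t)\in J$. Since $s$ is meromorphic and nonconstant, its poles and critical points cut $(0,\infty)$ into countably many intervals, on each of which $s$ is a diffeomorphism onto its image. By Lemma 3, the set $\{t>0:s(t)\in J\}$ is therefore null. Hence so is $(0,\infty)\setminus A$, and the theorem is proved. ∎

## 4. Higher-dimensional gaskets

This section is not needed for the theorem. Consider the gasket built on a regular simplex with $n\ge3$ corners, and put $\tau=n+2$. It has $n$ cells, any two of which meet at one midpoint. Facts (a)–(c) hold with the symmetries of the simplex, with $x\in\mathbb R^n$, and with the factors $\frac53,\frac13$ replaced by $\frac\tau n,\frac1n$; see [K3].

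**Proposition.** *The theorem holds on this gasket with $5$ replaced by $\tau$, with $3$ replaced by $n$, and with $\alpha=\log n/\log\tau$. The function $G_1$ takes values in $\{0,\frac n2\}$.*

*Proof.* We give the changes to each step.

*Step 1.* The three inclusions impose $\binom n2$, $n$ and $\binom n2$ conditions, which is $n^2$ in total. The increments sum to $n\,d(t)$. So they all vanish if $d(t)=0$, and they are all maximal if $d(t)=n$. In either case $d(\tau t)=d(t)$ and $\widetilde N(\tau t)=n\widetilde N(t)$. The construction of $G$ is unchanged.

*Step 2.* Write $T=c(wI-P)$, where $P$ is the $n\times n$ matrix of ones, with eigenvalues $n$ and $0$. As before, $w$ is meromorphic, $w(0)=n$, and $w(t)>n$ for small $t<0$. Away from the Dirichlet eigenvalues, $0<d(t)<n$ implies $w(t)\in[0,n]$.

Fix a small $t<0$. Let $y_{ij}=y_{ji}$ be the midpoint values, and put $\sigma_i=x_i+\sum_{j\ne i}y_{ij}$. Apart from the factor $\frac\tau nc$, the expression to minimize over $y$ is
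$$w|x|^2+2w\sum_{i<j}y_{ij}^2-|\sigma|^2 .$$
At the minimum, $2wy_{ij}=\sigma_i+\sigma_j$. Multiplying by $y_{ij}$ and summing over $i<j$ shows that the minimum equals $x\cdot(wx-\sigma)$. Summing the same equations over $j\ne i$ gives $2w(\sigma-x)=(n-2)\sigma+P\sigma$. Hence
$$T(\tau t)=\tfrac\tau n\,cw\Big(I-2\big((2w-n+2)I-P\big)^{-1}\Big).$$
The ratio of the two eigenvalues is
$$\frac{w(\tau t)-n}{w(\tau t)}=\frac{(w-n)(2w-n+2)}{(w-n+1)(2w-n)},$$
so $w(\tau t)=(w-n+1)(2w-n)$. In the variable $z=2(n-w)$ this reads $z(\tau t)=R(z(t))$, where $R(z)=z(\tau-z)$. The condition $w\in[0,n]$ becomes $z\in[0,2n]$.

*Step 3.* Let $J$ be the set of points whose $R$-orbit stays in $[0,2n]$. Since $R(z)<0$ for $z>\tau$, we have $R(J)\subset J\subset[0,\tau]$. On $J$, therefore,
$$(R')^2=\tau^2-4R\ge\tau^2-4\tau=n^2-4>4,$$
and $|J|=0$ as in Lemma 3.

*Step 4* now applies with $\{0,n\}$ in place of $\{0,3\}$ and $z$ in place of $s$. ∎

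The proof also explains the contrast with the interval noted in [S1]. The interval is the case $n=2$. There $d(t)=1$ for every $t>0$, so the extreme values $0$ and $2$, which would force exact scaling, never occur.
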